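\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical densities for zeros of solutions]{Critical densities for zeros of solutions of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be analytic in the unit disc, with $|A(z)|(1-|z|^2)^2$ bounded. Schwarz proved in 1955 that the zeros of any non-trivial solution of $f''+Af=0$ are then hyperbolically separated. We determine how far the converse holds in terms of Seip's upper uniform density $D^+$. Every separated sequence with $D^+<2$ is contained in the zero-sequence of a solution of such an equation, and the number $2$ cannot be increased. If the solution is required to have no other zeros, then the critical density is $1$. We also obtain a factorization which describes all solutions of these equations.
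\end{abstract}

\maketitle

\section{Introduction}

This paper asks where a non-trivial solution of
\begin{equation}\label{eq:de}
f''+Af=0
\end{equation}
can vanish, when $A$ belongs to the conformally invariant space $H^\infty_2$. For $\alpha>0$, we denote by $H^\infty_\alpha$ the space of analytic functions $A$ in the unit disc $\D$ with
\[
\|A\|_{H^\infty_\alpha}=\sup_{z\in\D}|A(z)|(1-|z|^2)^\alpha<\infty .
\]
We abbreviate $A^*(z)=|A(z)|(1-|z|^2)^2$. The Bloch space is $\mathcal B=\{g: g'\in H^\infty_1\}$. If $\phi$ is an automorphism of $\D$, then $(f\circ\phi)(\phi')^{-1/2}$ solves \eqref{eq:de} with the coefficient $(A\circ\phi)(\phi')^2$, which has the same $H^\infty_2$-norm as $A$. We call this \emph{transplanting} by $\phi$.

To measure the distribution of zeros, put $\varphi_w(z)=(w-z)/(1-\overline wz)$ and $\varrho(z,w)=|\varphi_w(z)|$. A sequence $\Lambda=\{z_n\}\subset\D$ is \emph{separated} if $\inf_{n\ne k}\varrho(z_n,z_k)>0$. Such a sequence satisfies the standard estimate
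\begin{equation}\label{eq:sum}
\sum_n\frac{(1-|z_n|^2)^2}{|1-\overline z_nz|^{2+s}}\lesssim\frac1{(1-|z|^2)^s},\quad z\in\D,
\end{equation}
for each $s>0$. Its upper uniform density is
\[
D^+(\Lambda)=\limsup_{r\to1^-}\Big(\log\frac1{1-r}\Big)^{-1}\sup_{w\in\D}\int_0^r\#\{n:\varrho(z_n,w)<s\}\,ds .
\]
We say that $\Lambda$ is interpolating for $H^\infty_\alpha$ if any values $c_n=O((1-|z_n|^2)^{-\alpha})$ are taken at the points $z_n$ by some function in $H^\infty_\alpha$. Two known results are needed. The first is due to Seip \cite[Theorem~1.2]{Seip}. For the second, see \cite[Theorem~5, p.~220, and Lemma~19, p.~235]{DS}.

\begin{theoremA}
Let $\Lambda$ be separated and $\alpha>0$.
\begin{enumerate}
\item[\rm(i)] $\Lambda$ is interpolating for $H^\infty_\alpha$ if and only if $D^+(\Lambda)<\alpha$.
\item[\rm(ii)] If $D^+(\Lambda)<\alpha$, then there are a separated sequence $Z\supset\Lambda$ with $D^+(Z)=\alpha$ and an analytic function $\sigma$ such that $|\sigma(z)|(1-|z|^2)^\alpha\simeq\varrho(z,Z)$ in $\D$.
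\end{enumerate}
\end{theoremA}

\section{Results}

Let $\mathcal Z$ be the family of zero-sequences of non-trivial solutions of \eqref{eq:de}, as $A$ ranges over $H^\infty_2$. Section~\ref{sec:main} contains the main result, which concerns subsequences of members of $\mathcal Z$. The family $\mathcal Z$ itself is treated in Section~\ref{sec:exact}.

\subsection{The main result}\label{sec:main}

Every member of $\mathcal Z$ is separated by a theorem of Schwarz \cite[Theorem~3]{Sch}. Under the stronger assumption that $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure, the zero-sequences are exactly the uniformly separated ones, by the work of Gr\"ohn and Nicolau \cite{GN} and Gr\"ohn \cite{G19}. For $A\in H^\infty_2$, Gr\"ohn \cite[Theorem~1]{G19} proved that every separated sequence with $D^+<1$ is contained in a member of $\mathcal Z$. The bound $1$ comes from a linear interpolation problem in $H^\infty_1$. To our knowledge it has not been improved, and it has not been known whether any density restriction is needed. We show that the critical density is $2$.

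\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item[\rm(i)] If $\Lambda$ is separated and $D^+(\Lambda)<2$, then there exists $A\in H^\infty_2$ such that \eqref{eq:de} has a non-trivial solution vanishing on $\Lambda$.
\item[\rm(ii)] For every $\epsilon>0$ there is a separated sequence $\Lambda$ with $D^+(\Lambda)<2+\epsilon$ on which no non-trivial solution of \eqref{eq:de} vanishes, for any $A\in H^\infty_2$.
\end{enumerate}
\end{theorem}

Equivalently, $2$ is the critical density for prescribing poles of a locally univalent meromorphic function whose Schwarzian derivative is in $H^\infty_2$. Part (ii) cannot be deduced from the growth of solutions, since the norm of $A$ is unrestricted and every separated sequence is annihilated by a non-zero function in some $H^\infty_\alpha$.

The idea behind both parts is that one prescribed zero of $f$ costs one zero of~$A$. For (i), we take a large coefficient with a turning point near each $z_n$, and move a nearby zero of $f$ onto $z_n$. The difficulty is that every turning point emits an infinite string of zeros, which has to be steered past all later turning points. For (ii), we construct small clusters of $(1+o(1))k$ points which force $k$ zeros of the coefficient. A simpler form of this obstruction gives a result of Bloch type.

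\begin{theorem}\label{thm:hole}
There is an absolute constant $\delta_0>0$ such that, for every $A\in H^\infty_2$, every non-trivial solution of \eqref{eq:de} is zero-free in some disc $\{z:\varrho(z,w)<\delta_0\}$.
\end{theorem}

\subsection{Factorization and exact zero-sequences}\label{sec:exact}

Gr\"ohn \cite[Theorem~3]{G25} factorized the solutions for $A\in H^\infty_2$ whose zeros are uniformly separated, and pointed out that a description of all solutions was missing. His argument extends to the general case once the Blaschke product is replaced by Tsuji's canonical product \cite{Ts},
\[
\Pi_\Lambda(z)=\prod_n\overline z_n\varphi_{z_n}(z)\exp\frac{1-|z_n|^2}{1-\overline z_nz},
\]
where the factor is $z$ if $z_n=0$.

\begin{theorem}\label{thm:fact}
A function $f\not\equiv0$ solves \eqref{eq:de} for some $A\in H^\infty_2$ if and only if $f=\Pi_\Lambda e^g$, where $\Lambda$ is separated and $g\in\mathcal B$ satisfies
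\begin{equation}\label{eq:int}
g'(z_n)=-\frac{\Pi_\Lambda''(z_n)}{2\,\Pi_\Lambda'(z_n)},\quad z_n\in\Lambda .
\end{equation}
\end{theorem}

The problem of prescribing the whole zero-sequence in the disc was formulated by Heittokangas \cite{H}; see \cite{CL} for coefficients of faster growth. Uniformly separated sequences and certain lattices of density less than $1$ are known to belong to $\mathcal Z$ \cite{G19}. The critical density for this problem is half of that in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exact}
Let $\Lambda=\{z_n\}$ be separated. If $D^+(\Lambda)<1$, then $\Lambda\in\mathcal Z$. If $D^+(\Lambda)>1$, then for every $\delta>0$ there is a separated sequence $\{z_n'\}\notin\mathcal Z$ with $\sup_n\varrho(z_n,z_n')\le\delta$.
\end{theorem}

We make no claim about the endpoint cases $D^+=2$ and $D^+=1$ of these theorems. It is noted in \cite{G19} that, under the Carleson measure condition, zero-sequences are stable under three natural operations. All three properties fail for $H^\infty_2$.

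\begin{corollary}\label{cor}
The family $\mathcal Z$ is not closed under passing to subsequences, under small perturbations, or under separated unions of two of its members.
\end{corollary}

Indeed, Theorem~\ref{thm:exact} gives a separated $\Lambda\notin\mathcal Z$ with $1<D^+(\Lambda)<2$. By Theorem~\ref{thm:main} it lies in a member of $\mathcal Z$, to which the second part of Theorem~\ref{thm:exact} applies. Moreover, $\Lambda$ is a finite union of sequences of density less than $1$.

\section{Proofs of the results}

We begin with the two linear results. The two parts of Theorem~\ref{thm:main} are proved after them, and are independent of each other.

\subsection{Proofs of Theorems~\ref{thm:fact} and~\ref{thm:exact}}

If $f$ solves \eqref{eq:de} and has the zero-sequence $\Lambda$, then
\begin{equation}\label{eq:ld}
|f'(z)/f(z)|(1-|z|^2)\le C(\|A\|_{H^\infty_2},\delta),\quad \varrho(z,\Lambda)\ge\delta .
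\end{equation}
Otherwise, by transplanting, we would find solutions with uniformly bounded coefficient norms which are zero-free in $|z|<\delta$ and satisfy $f'(0)=1$, $f(0)\to0$. This contradicts Hurwitz's theorem. If $\Lambda$ is separated, then by \eqref{eq:sum} the function
\[
\frac{\Pi_\Lambda'(z)}{\Pi_\Lambda(z)}=\sum_n\frac1{z-z_n}\Big(\frac{1-|z_n|^2}{1-\overline z_nz}\Big)^2
\]
is also $O(1/(1-|z|^2))$ for $\varrho(z,\Lambda)\ge\delta$. For functions analytic in $\D$ and for small $\delta$, estimates of this kind extend to all of $\D$ by the maximum principle.

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Write $f=\Pi_\Lambda e^g$. Condition \eqref{eq:int} says that $f''$ vanishes on $\Lambda$, that is, $A=-f''/f$ is analytic. If $A\in H^\infty_2$, then $\Lambda$ is separated, and the preceding estimates give $g'=f'/f-\Pi_\Lambda'/\Pi_\Lambda\in H^\infty_1$. Conversely, if $g\in\mathcal B$, then Cauchy's estimate shows that $A=-(f'/f)'-(f'/f)^2$ is $O((1-|z|^2)^{-2})$ away from $\Lambda$, and hence everywhere.
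\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The right-hand side of \eqref{eq:int} is the mean value of $-\Pi_\Lambda'/\Pi_\Lambda$ over a circle centered at $z_n$, and is therefore $O(1/(1-|z_n|^2))$. The first assertion follows from Theorems~A(i) and~\ref{thm:fact}.

Let $\delta$ be small, and suppose that every element of the compact space $\prod_n\{z:\varrho(z,z_n)\le\delta\}$ belongs to $\mathcal Z$. The elements which arise from $\|A\|_{H^\infty_2}\le m$ form a closed set. By Baire's theorem there are $m$, $n_0$ and $z_1',\dots,z_{n_0}'$ such that this set contains all elements beginning with $z_1',\dots,z_{n_0}'$. Let $f$ correspond to the choice $z_n'=z_n$ for all $n>n_0$. For $n>n_0$, let $f_n$ correspond to the same choice, except that $z_n$ is moved to a point $w_n$ with $\varrho(z_n,w_n)=\delta$.

At a zero $x$ of a solution, the logarithmic derivative is $1/(z-x)+O(z-x)$. Hence
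\[
F_n=\varphi_{z_n}\varphi_{w_n}\big(f'/f-f_n'/f_n\big)
\]
is analytic, vanishes at $z_j$ for $n_0<j\ne n$, and satisfies $|F_n(z_n)|(1-|z_n|^2)=\delta$. By \eqref{eq:ld}, the functions $F_n$ are bounded in $H^\infty_1$. By \eqref{eq:sum}, the usual series
\[
\sum_{n>n_0}c_n\frac{F_n(z)}{F_n(z_n)}\Big(\frac{1-|z_n|^2}{1-\overline z_nz}\Big)^{2+s}
\]
shows that $\{z_n\}_{n>n_0}$ is interpolating for $H^\infty_{1+s}$ for every $s>0$. Thus $D^+(\Lambda)\le1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}(ii) and~\ref{thm:hole}}

The first lemma is a form of the classical Liouville--Green approximation.

\begin{lemma}\label{lem:LG}
Let $M_\nu\to\infty$ and $A_\nu/M_\nu^2\to q\not\equiv0$ locally uniformly in a domain $\Omega$, and let $f_\nu$ be non-trivial solutions of $f''+A_\nu f=0$. After passing to a subsequence, there are a closed nowhere dense set $\Sigma\subset\Omega$ and an analytic function $U$ on $\Omega\setminus\Sigma$, with $U^2=-q$, such that:
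\begin{enumerate}
\item[\rm(i)] $\Sigma$ contains the zeros of $q$ and all limits of zeros of $f_\nu$;
\item[\rm(ii)] near each $z_0\in\Sigma$ with $q(z_0)\neq0$, we have $\Sigma=\{\Re\Psi=0\}$ and $\Re(U\,dz)=d|\Re\Psi|$, where $\Psi(z)=\int_{z_0}^z\sqrt{-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a small disc where $q\ne0$ there are solutions $A_\nu^{-1/4}e^{\pm M_\nu\Psi_\nu}(1+o(1))$, where $\Psi_\nu$ tends to a primitive $\Psi$ of $\sqrt{-q}$ \cite[Chapter~6, \S11]{Ol}. Let $\alpha_\nu^\pm$ be the coefficients of $f_\nu$ in this basis. We may assume that $(2M_\nu)^{-1}\log|\alpha_\nu^-/\alpha_\nu^+|\to c\in[-\infty,\infty]$. Then $f_\nu'/(M_\nu f_\nu)\to\pm\Psi'$ locally uniformly where $\pm(\Re\Psi-c)>0$. Use countably many discs and a diagonal subsequence. Let $\Sigma$ consist of the zeros of $q$ and the curves $\Re\Psi=c$, and let $U=\lim f_\nu'/(M_\nu f_\nu)$.
\end{proof}

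If two distinct zeros of $f_\nu$ tend to the same point of $\Omega$, then the hypothesis $M_\nu\to\infty$ is automatic, since a non-trivial limit solution cannot have a double zero.

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Suppose that $f_\nu$ has a zero in every pseudo-hyperbolic disc of radius $1/\nu$. Put $M_\nu^2=\|A_\nu\|_{H^\infty_2}$, and transplant so that $|A_\nu(0)|\ge M_\nu^2/2$. A subsequence of $A_\nu/M_\nu^2$ tends to some $q\not\equiv0$. Lemma~\ref{lem:LG} gives $\Sigma=\D$, which is impossible.
\end{proof}

We say that an entire function $q\not\equiv0$ \emph{carries} a finite set $E$ if there are $M_\nu\to\infty$ and functions $A_\nu$, analytic in discs exhausting $\C$, such that $A_\nu/M_\nu^2\to q$ locally uniformly and $f''+A_\nu f=0$ has a non-trivial solution vanishing on $E$. This property is preserved when $q$ is multiplied by a positive number, and it passes to non-zero locally uniform limits.

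\begin{lemma}\label{lem:zig}
For every $n\ge3$ there is a set $F\subset\C$ of $n$ points which is not carried by any function $e^zp(z)$, where $p$ is a polynomial with $\deg p\le n-3$.
\end{lemma}

\begin{proof}
We show that the zigzag $F=\{jL+(-1)^ji:1\le j\le n\}$ works for large $L$. Suppose that $q_L=e^zp_L$ carries it, with $\deg p_L\le n-3$, along a sequence $L\to\infty$. We may assume that, for each $j$, a positive multiple of $p_L(jL+z)$ tends to a polynomial $p_j\not\equiv0$. Let $d_j=\deg p_j$.

Choose $y_0\in(-\frac12,\frac12)$ such that none of these polynomials vanishes on the line $\Im z=y_0$, and the leading coefficients of $e^{iy_0}p_j$ are not real. We identify $x\in\mathbb R$ with the point $x+iy_0$. On this line $\Im q_L=e^x\pi_L(x)$, where $\pi_L$ is a real polynomial of degree at most $n-3$. A positive multiple of $\pi_L(jL+x)$ tends to a polynomial of exact degree $d_j$. Fix $R>3$ such that all zeros of these limits lie in $|x|<R-1$. For large $L$, the polynomial $\pi_L$ has exactly $d_j$ complex zeros in $|x-jL|<R$, and they lie in $|x-jL|<R-1$.

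Let $\Sigma\supset F$ and $U$ be given by Lemma~\ref{lem:LG} for $q_L$. Since $\pi_L\not\equiv0$, the line meets $\Sigma$ in a discrete set. At the other points of the line where $\pi_L\ne0$, define
\[
V_{\pm1}=\mathbf 1_{\{\Re U<0\}}+\mathbf 1_{\{\pm\Im U<0\}}\in\{0,1,2\}.
\]
As $x$ increases, the following rules hold.
\begin{enumerate}
\item[(a)] At a point of $\Sigma$, $\Re U$ changes from negative to positive by Lemma~\ref{lem:LG}(ii). Hence $V_{\pm1}$ does not increase.
\item[(b)] At a zero of $\pi_L$ outside $\Sigma$, $V_{\pm1}$ increases by at most one, because $U\ne0$.
\item[(c)] The parity of $V_{\pm1}$ changes exactly when the sign of $\pi_L$ does.
\end{enumerate}
Choose points $x_j^\pm$, where $V_{\pm1}$ are defined, with $R-1<\pm(x_j^\pm-jL)<R$. We claim that
\begin{equation}\label{eq:claim}
V_s(x_j^+)-V_{-s}(x_j^-)\le d_j-1,\quad s=(-1)^j .
\end{equation}
By (a) and (b), $V_s(x_{j+1}^-)-V_s(x_j^+)$ is at most the number of zeros of $\pi_L$ in $(x_j^+,x_{j+1}^-)$. Adding all these inequalities gives $-2\le\deg\pi_L-n$, a contradiction.

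It remains to prove \eqref{eq:claim}. By reflection we may take $s=1$. The increment $V_1(x_j^+)-V_1(x_j^-)$ is at most $d_j$ and has the parity of $d_j$. Also, $V_{-1}-V_1$ equals the sign of $\Im U$. So \eqref{eq:claim} can fail only if $\Im U(x_j^-)<0$ and the increment equals $d_j$. Suppose that this happens for arbitrarily large $L$. Then $V_1(x_j^-)\ge1$, so $d_j\le1$, and $V_1$ never decreases on $[x_j^-,x_j^+]$. By (a), this interval does not meet $\Sigma$, and one of the following holds on it:
\begin{itemize}
\item $d_j=0$, and $U$ stays in the third or in the fourth quadrant;
\item $d_j=1$, and $U$ passes from the fourth quadrant to the third.
\end{itemize}

Consider the corresponding branch of $\sqrt{-e^zp_j(z)}$ for $y=\Im z\ge y_0$. In the first case its argument is $\phi_0+(y-y_0)/2$, where $-\pi\le\phi_0\le0$. In the second case its argument stays in $(-\pi,0)$ and decreases along the whole line. Hence the zero $\zeta$ of $p_j$ lies below the line, and the argument is
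\[
\phi_0+\tfrac12(y-y_0)+\tfrac12\arg(z-\zeta),\qquad -\pi\le\phi_0\le-\tfrac\pi2,\quad 0<\arg(z-\zeta)<\pi .
\]
In both cases, for $0\le y-y_0\le\frac32$, the argument lies in a closed interval $J\subset[-\pi,\frac34]$ of length less than $\pi$. So there is $\beta\in(\frac\pi4,\frac{3\pi}4)$ with $J+\beta\subset(-\frac\pi2,\frac\pi2)$.

Now move from $[x_j^-,x_j^+]$ to the point $jL+i\in\Sigma$ along the segment of direction $e^{i\beta}$. For large $L$, we have $q_L\ne0$ on this segment, and $\Re(Ue^{i\beta})>0$ up to its first point in $\Sigma$. By Lemma~\ref{lem:LG}(ii), $|\Re\Psi|$ increases strictly to zero as we approach that point. This is absurd.
\end{proof}

Write $M_\infty(r,A)=\max_{|z|=r}|A(z)|$. A finite set $E\subset\D$ with at least two points is said to \emph{force order $k$} if $M_\infty(2,A)\ge2^{k-1/2}M_\infty(1,A)$ whenever $A$ is analytic for $|z|\le2$ and \eqref{eq:de} has a non-trivial solution vanishing on $E$. By the three circles theorem, $M_\infty(2r,A)/M_\infty(r,A)$ is non-decreasing in $r$. This has two consequences.
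\begin{enumerate}
\item[(F1)] Let $E$ force order $k$, and let $t_\nu\to0^+$. If $A_\nu/M_\nu^2\to q\not\equiv0$ near the origin and non-trivial solutions for $A_\nu$ vanish on $t_\nu E$, then $q$ has a zero of order at least $k$ at the origin. Indeed, $M_\infty(2r,q)\ge2^{k-1/2}M_\infty(r,q)$ for all small $r$.
\item[(F2)] Let $E_\nu$ be uniformly bounded finite sets with at least two points, such that $E_\nu/\nu$ does not force order $k$. Then there are $A_\nu$, with non-trivial solutions vanishing on $E_\nu$, such that $M_\infty(2r,A_\nu)<2^{k-1/2}M_\infty(r,A_\nu)$ for $r\le\nu$. Hence a subsequence of $A_\nu/M_\infty(1,A_\nu)$ tends to a non-zero polynomial of degree less than $k$.
\end{enumerate}

\begin{lemma}\label{lem:force}
For every $\epsilon>0$ there are $k\ge1$ and a set of at most $(1+\epsilon)k$ points which forces order $k$.
\end{lemma}

\begin{proof}
Every order is forced by some finite set. Otherwise (F2), applied to increasing sets $E_\nu$ whose union is dense in $\D$, would contradict Lemma~\ref{lem:LG}.

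Fix $n$, and let $F$ be as in Lemma~\ref{lem:zig}. For large $k$, no polynomial $z^kp(z)$ with $\deg p\le n-3$ carries $1+F/k$. Otherwise we replace $z$ by $1+z/k$, normalize $p$ and let $k\to\infty$, which contradicts Lemma~\ref{lem:zig}.

Let $k$ be this large, let $E$ force order $k$, and put $E_\nu=(E/\nu)\cup(1+F/k)$. If no $E_\nu/\nu$ forces order $k+n-2$, then (F2) gives a polynomial of degree at most $k+n-3$ which carries $1+F/k$. By (F1) it is divisible by $z^k$, which is impossible. Thus $n$ additional points raise the order by $n-2$. We choose $n$ with $n/(n-2)<1+\epsilon$ and iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $E$ and $k$ from Lemma~\ref{lem:force}, and put $\alpha=(2+\epsilon)/k$. Let $Z$ and $\sigma$ be given by Theorem~A(ii), applied to a single point. For small $t>0$ the sequence $\Lambda_t=\bigcup_{w\in Z}\varphi_w(tE)$ is separated, and
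\[
D^+(\Lambda_t)\le\frac{1+t}{1-t}\,\alpha\,\#E\le\frac{1+t}{1-t}(1+\epsilon)(2+\epsilon).
\]
Since $\epsilon$ is arbitrary, it suffices to rule out the existence of $t_\nu\to0^+$ and $A_\nu\in H^\infty_2$ with non-trivial solutions vanishing on $\Lambda_{t_\nu}$.

Put $M_\nu^2=\|A_\nu\|_{H^\infty_2}$, and choose automorphisms $\phi_\nu$ with $A_\nu^*(\phi_\nu(0))\ge M_\nu^2/2$. Along a subsequence,
\[
M_\nu^{-2}(A_\nu\circ\phi_\nu)(\phi_\nu')^2\to q\in H^\infty_2\setminus\{0\},\qquad(\sigma\circ\phi_\nu)(\phi_\nu')^\alpha\to\sigma_\infty ,
\]
and $\phi_\nu^{-1}(Z)$ converges locally to a separated sequence $Z_\infty$. We have $|\sigma_\infty(z)|(1-|z|^2)^\alpha\simeq\varrho(z,Z_\infty)$. By (F1), applied after transplanting the center of a cluster to the origin, $q$ vanishes to order at least $k$ at every point of $Z_\infty$. Hence $q/\sigma_\infty^k$ is analytic. It is $O((1-|z|^2)^\epsilon)$ away from $Z_\infty$, and so everywhere. This gives $q\equiv0$, a contradiction.
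\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Let $D^+(\Lambda)<\alpha<2$. By Theorem~A(ii) there are separated sequences $Z$ and $Z'$, both containing $\Lambda$, and analytic functions $q$ and $\sigma$ such that
\[
q^*(z)\simeq\varrho(z,Z),\qquad|\sigma(z)|(1-|z|^2)^\alpha\simeq\varrho(z,Z').
\]
After transplanting, we may assume that $0\notin Z$. The coefficient will be
\[
A=M^2(q+a),
\]
where $M$ is large and $a\in H^\infty_2$ is small. The solution will be $f=f_a$, determined by $f(0)=0$ and $f'(0)=1$. Constants $c$, $C$ and implied constants depend only on $q$ and $\sigma$, unless stated otherwise.

\subsubsection*{The flat metric}
Let $d$ be the distance given by $|q|^{1/2}|dz|$, let $B(z,t)$ denote its balls, and put $b(z)=d(0,z)$. We multiply $q$ by a constant so that distinct points of $Z\cup\{0\}$ are more than $100$ apart.

The metric $d$ is complete and quasi-isometric to the hyperbolic metric. It is locally Euclidean, apart from cone points of angle $3\pi$ at $Z$. Hence it is a CAT(0) metric; see \cite{BH,St} for the facts used here. Geodesics are unique and can be prolonged indefinitely. They consist of straight segments which meet at points of $Z$ with angles at least $\pi$ on both sides. The \emph{backward direction} at $z\ne0$ is the initial direction of the geodesic from $z$ to $0$. Outside $Z\cup\{0\}$, the function $b$ is $C^1$ and this direction is $-\nabla b$.

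Put $G(z,w)=b(w)+d(w,z)-b(z)\ge0$. Then
\begin{equation}\label{eq:G}
e^{-CG(z,w)}\lesssim\frac{1-|w|^2}{|1-\overline wz|}=|1-\overline w\varphi_w(z)|\lesssim e^{-cG(z,w)} .
\end{equation}
Indeed, up to bounded errors, $G/2$ and $-\log|1-\overline w\varphi_w(z)|$ are the distances from $w$ to the geodesic joining $0$ and $z$, in the flat and hyperbolic metrics respectively. These two geodesics lie within a bounded distance of each other by the stability of quasi-geodesics \cite[Theorem~III.H.1.7]{BH}.

A direction is \emph{horizontal} if $q\,dz^2>0$ along it. At a point of $Z$ there are three such directions, at mutual angles $\pi$. Fix $\theta=1/100$. A point $z\ne0$ is called \emph{level} if its backward direction is within angle $\theta$ of a horizontal one, and \emph{steep} otherwise. For a level point $w\in Z$, let $I_w$ be the segment of length $5$ leaving $w$ in that horizontal direction, and let $w^\circ$ be its other endpoint. Then $b\le b(w)$ on $I_w$, and $b\le b(w)-3$ on $B(w^\circ,1)$. We fix a branch of $\sqrt q$ along $I_w$.

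\subsubsection*{Two families of perturbations}
With $c$ as in \eqref{eq:G} and $m=2+1/c$, define
\[
e_w(z)=\sigma(z)\frac{(1-|w|^2)^m}{(1-\overline wz)^{m+2-\alpha}},\quad w\in Z.
\]
These functions vanish on $\Lambda$. For $w\in\Lambda$, let $u_w$ be the constant multiple of $e_w/\varphi_w$ for which $(1-|w|^2)^2u_w(w)=1$. It vanishes on $\Lambda\setminus\{w\}$. By \eqref{eq:sum} and \eqref{eq:G},
\begin{equation}\label{eq:ker}
\sum_{w\in Z}e^{G(z,w)}e_w^*(z)+\sum_{w\in\Lambda}e^{G(z,w)}u_w^*(z)\le C,\quad z\in\D .
\end{equation}
We use this together with $G(z,w)\ge\max\{0,b(w)-b(z)\}$. The functions $u_w$ will move zeros onto $\Lambda$, and the functions $h_w$ below will do the steering.

\begin{lemma}\label{lem:runge}
For every $\delta>0$ there is $C_\delta$ with the following property. For each level $w\in Z$ there is an analytic function $g_w$, with $|g_w|\le C_\delta$ in $\D$, such that $h_w=g_we_w$ satisfies $\int_{I_w}h_wq^{-1/2}\,dz=1$, and $|g_w|\le\delta$ on
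\[
F_w=\{b\le b(w)-1\}\cup\bigcup\big\{B(\zeta,6):\zeta\in Z\setminus\{w\},\ b(\zeta)\le b(w)+1\big\}.
\]
\end{lemma}

\begin{proof}
Suppose that for $w=w_\nu$ there is no such function bounded by $\nu$. Transplant $q$ and $e_w$ by $\varphi_w$, and pass to a subsequence. We obtain limits $q_\infty\not\equiv0$ and $e_\infty\not\equiv0$. The arcs $\varphi_w(I_w)$ tend to a horizontal segment $I$ of $q_\infty$ starting from its simple zero at the origin. The closures of $\varphi_w(F_w)$ tend, in the Hausdorff metric, to a compact set $F\subset\overline\D\setminus\{0\}$.

Let $\Gamma_w$ be a geodesic ray which prolongs $[0,w]$ beyond $w$. We have $G(z,w)=0$ on $\Gamma_w$, and $G(z,w)\ge d(z,w)-7$ on $F_w$. Also $d(\Gamma_w,F_w)\ge1$. Using \eqref{eq:G} for the points of $F_w$ far from $w$, we see that the Euclidean distance between $\varphi_w(\Gamma_w)$ and $\varphi_w(F_w)$ is bounded below. Since $b$ grows at unit speed along $\Gamma_w$, the curve $\varphi_w(\Gamma_w)$ also keeps a definite distance from $\varphi_w(I_w)$ outside any fixed neighborhood of the origin. This curve tends to the unit circle. Therefore a small disc about the origin, slit along $I$, lies in the unbounded component of $\C\setminus(F\cup I)$.

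The functional $g\mapsto\int_Ige_\infty q_\infty^{-1/2}\,dz$ on polynomials is not bounded by a multiple of $\max_F|g|$. Otherwise it would be represented by a measure on $F$. The Cauchy transforms of that measure and of $e_\infty q_\infty^{-1/2}\,dz|_I$ would then agree in the slit disc, although the former is analytic near the origin and the latter jumps across $I$. Hence some polynomial $g$ has $|g|<\delta$ on $F$ and integral $2$. For large $\nu$, a constant multiple of $g\circ\varphi_{w_\nu}$ contradicts the choice of $w_\nu$.
\end{proof}

\subsubsection*{The Liouville transformation}
Let $Z_k=\{\zeta\in Z:b(\zeta)\le k\}$, which is a finite set. Up to the end of Lemma~\ref{lem:trace} we assume that
\begin{equation}\label{eq:small}
a^*\le\varepsilon\quad\text{on }\{b\le k+100\},
\end{equation}
and work in $\{b\le k+50\}$. Here $\varepsilon$ is a small constant and $M$ is large, both independently of $k$. In this region $q+a$ has one simple zero $\zeta(a)$ near each $\zeta\in Z$, and no other zeros. Three horizontal trajectories of $A$, called \emph{rays}, start from $\zeta(a)$ and divide $B(\zeta,20)$ into three \emph{sectors}. They are small perturbations of the rays and sectors of $q$, and we label them accordingly.

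Let $\Phi$ be a local primitive of $\sqrt A$. Near $\zeta\in Z$ we normalize it by $\Phi(\zeta(a))=0$. Locally, $\Phi/M$ differs from a Euclidean coordinate of $d$ by $O(\varepsilon)$. The function $y=A^{1/4}f$ satisfies
\[
y_{\Phi\Phi}+(1+\psi)y=0,\qquad\psi=\frac{5A'^2}{16A^3}-\frac{A''}{4A^2}.
\]
We have $|\psi|\le C|\Phi|^{-2}$ in the balls $B(\zeta,20)$, and $|\psi|\le CM^{-2}$ outside them. Put $P=y_\Phi-iy$ and $r=(y_\Phi+iy)/P$. Then
\begin{equation}\label{eq:ric}
r_\Phi=2ir-\tfrac i2\psi(1-r)^2,\qquad P_\Phi/P=-i-\tfrac i2\psi(1-r).
\end{equation}
The zeros of $f$ are the points where $r=1$. Changing the sign of $\Phi$ replaces $r$ by $1/r$, so the set $\R=\{|r|=1\}$ does not depend on the branch.

Consider a path from $z_0$ to $z$ along which $\Im\Phi$ is non-decreasing, with total increase $h$. If $|r(z_0)|\le1$ and $\int|\psi\,d\Phi|\le1/10$, then \eqref{eq:ric} gives
\begin{equation}\label{eq:asc}
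|r(z)|\le e^{-2h}|r(z_0)|+8\int|\psi\,d\Phi| .
\end{equation}
We record two more consequences of \eqref{eq:ric}.
\begin{enumerate}
\item[(R1)] Where $\psi$ is small, $(\log r)_\Phi=2i+O(\psi)$ near $\R$. So $\R$ is a smooth curve of slope $O(\psi)$ in the $\Phi$-plane, and every subarc of $\Phi$-length $4$ contains a zero of $f$. On $\R$ we have $|y|\le|P|$ and $d\log|P|=O(|\psi\,d\Phi|)$.
\item[(R2)] If $B(z,3)\cap Z=\emptyset$, then $\R\cap\overline{B(z,1)}$ lies on a single arc of $\R$, on which $\Im\Phi$ varies by $O(1/M)$. This follows from \eqref{eq:asc} and (R1).
\end{enumerate}

\subsubsection*{Good turning points}
Let $S$ be a sector at $\zeta\in Z$ which, as a closed sector of $q$, is within angle $\theta$ of the backward direction. Let $T$ be the ray which does not bound $S$. Take the branch with $\Im\Phi<0$ in $S$, and continue it to $B(\zeta,20)\setminus T$. Then $\Im\Phi>0$ in the other two sectors. We call $\zeta$ \emph{good} for $a$, with sector $S$, if there is a point $\xi\in S\cap B(\zeta,6)$ such that
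\[
\Im\Phi(\xi)\le-\sqrt M,\qquad|r(\xi)|\le\tfrac12 .
\]
Informally, $f$ then behaves near $\zeta$ like an Airy function with zeros along $T$.

\begin{lemma}\label{lem:good}
There are constants $K$ and $K'$ such that the following holds at each good point $\zeta$. Distances from $T$ are measured in the metric $|d\Phi|$.
\begin{enumerate}
\item[\rm(i)] If $z\in B(\zeta,3)$, $\Im\Phi(z)\ge-\sqrt M$, and $z$ is at distance at least $K$ from $T$, then $|r(z)|\le2/3$.
\item[\rm(ii)] Call a zero $x\in B(\zeta,2)$ of $f$ \emph{attached} to $\zeta$ if it is within distance $K$ of $T$ and $|\Phi(x)|>K'$. For every attached zero, $\Phi(x)$ is within $1/10$ of $\frac\pi4+\frac\pi2\mathbb Z$. There is an attached zero with $K'+1<|\Phi(x)|<3K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We can join $\xi$ to $z$ in $B(\zeta,10)\setminus T$ by at most three segments, each horizontal or vertically upward in the coordinate $\Phi$, on which $|\Phi|\ge K/2$. Then $\int|\psi\,d\Phi|\le C/K$, and \eqref{eq:asc} applies if $K$ is large.

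(ii) Let $K'$ be much larger than $K$. Start from $x$, move vertically to distance $K'/2$ from $T$, go around $\zeta(a)$ keeping this distance, and return vertically to $x$. On this loop $\int|\psi\,d\Phi|\le C/K'$. Use the branch of (i), continued to both ends of the loop. Then $|r|\le2/3$ except on the two end pieces within distance $K$ of $T$. On these pieces $|r|\le2e^{4K}$ by \eqref{eq:ric}, because $r(x)=1$. The loop changes $\Phi(x)$ into $-\Phi(x)$, and multiplies $P(x)=A(x)^{-1/4}f'(x)$ by $\pm i$. The second equation in \eqref{eq:ric} gives
\[
\exp\big(2i\Phi(x)+O(e^{4K}/K')\big)=\pm i,
\]
which proves the first assertion.

For a branch which is continuous across $T$, part (i) gives $|r|\le2/3$ on one side of $T$ and $|r|\ge3/2$ on the other. So $\R$ meets the vertical segment which crosses $T$ at $|\Phi|=2K'$, and (R1) provides the required zero.
\end{proof}

The lemma has the following consequence, since zeros of solutions are simple.
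\begin{enumerate}
\item[(R3)] Suppose that \eqref{eq:small} holds and $\zeta$ is good, with the same sector, for all $a$ in a convex open set. An attached zero with $|\Phi(x)|>K'+1$ and $d(x,\zeta)<3/2$ then continues to an analytic function $x(a)$ on the whole set, and $\Phi(x(a))$ stays within $1/10$ of one fixed number.
\end{enumerate}

\begin{lemma}\label{lem:steep}
Suppose that all points of $Z_k$ are good. Then every $z\in\R$ with $b(z)\le k$ and $d(z,Z\cup\{0\})\ge1$ is level. Every steep point of $Z_{k+1}$ is good, with the sector containing its backward direction.
\end{lemma}

\begin{proof}
Let $z$ be steep, with $b(z)\le k$ and $d(z,Z\cup\{0\})\ge1$. Let $[\zeta,z]$ be the last straight segment of the geodesic $[0,z]$, where $\zeta\in Z_k\cup\{0\}$. Choose the branch for which $\Im\Phi$ increases in the direction of this segment. We show that $|r(z)|\le1/2$.

If $\zeta=0$, we start at the origin, where $r=1$. Otherwise the segment leaves $\zeta$ at an angle at least $\pi$ from the backward direction, and more than $\theta$ from each horizontal direction. So it does not lie in the sector $S$ of $\zeta$. We then start at distance $1/2$ from $\zeta$, where $|r|\le2/3$ by Lemma~\ref{lem:good}(i).

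Whenever the segment passes within $\theta/10$ of another point of $Z$, replace the unit piece centered at the nearest point by two segments at angles $\theta/2$ to it, on the side away from that point of $Z$. The resulting path keeps distance $\theta/10$ from $Z$. For small $\varepsilon$ we have $d\Im\Phi\ge\frac\theta4|d\Phi|$ and $\psi=O(M^{-2})$ along it. By \eqref{eq:ric},
\[
d|r|\le\big(-\tfrac\theta2|r|+O(M^{-2})\big)|d\Phi|
\]
as long as $|r|\le2$. Hence $|r(z)|\le1/2$, however long the path is. This proves the first assertion. For the second, apply this estimate at the point $\xi$ lying at distance $5$ from the given point of $Z_{k+1}$ in the backward direction.
\end{proof}

\begin{lemma}\label{lem:trace}
Suppose that all points of $Z_k$ are good. Let $\zeta\in Z_{k+1}\setminus Z_k$ be level, and let $x\in B(\zeta^\circ,1)$ be a zero of $f$. Then there is an arc $\gamma\colon[0,\ell]\to\R$, parametrized by $d$-length, from $x$ to a zero $x'$, such that
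\begin{equation}\label{eq:trace}
b(\gamma(s))\le k-2-s/2,\qquad|P(\gamma(s))|^2\le2e^{s/4}|P(x)|^2 .
\end{equation}
Either $x'=0$, or $x'$ is attached to some $\zeta'\in Z_k$ and $1/2<d(x',\zeta')<3/2$. The integral of $(1-|z|^2)^{-2}|q+a|^{-1/2}|dz|$ over any subarc of length at most one is bounded by $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:steep} and (R1), we have $|db/ds|\ge0.9$ along $\R$ in $\{b\le k\}$, outside the unit balls centered at $Z\cup\{0\}$. Follow $\R$ from $x$ in the direction in which $b$ decreases. Since $b(x)\le b(\zeta)-3\le k-2$, the first such ball that we meet is centered at a point of $Z_k\cup\{0\}$, and we reach it after a length of at least $90$. If its center is $0$, we continue to $0$ by (R2) and stop.

Suppose that its center is $\zeta'\in Z_k$. If we arrive within distance $K$ of the ray $T$ of $\zeta'$, we stop at the next zero, which is attached. Otherwise, by Lemma~\ref{lem:good}(i), we are in the sector $S$ of $\zeta'$ and $\Im\Phi<-\sqrt M$. Let $R_1$ be a ray bounding $S$ which makes an angle at most $\pi/2$ with the backward direction at $\zeta'$. Put $t=\pm\Re\Phi/M$, with the sign for which $t>0$ on $R_1$. By (R1), the curve stays in $S$ for $|t|\le10$, and on this part both $\int|\psi\,d\Phi|$ and the variation of $\Im\Phi$ are $O(M^{-1/2})$.

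At $t=2$ we have $b\ge b(\zeta')-3$. At $t=10$ we have $b\le b(\zeta')+2$, since the backward geodesic from $\zeta'$ is straight for a length $100$, and $\sqrt{100^2+10^2}<100.5$. As $|db/ds|\ge0.9$ in between, $b$ decreases when $t$ runs from $2$ to $10$. Hence we arrived from the side $t<0$, and $b$ decreases again once we have crossed the part $|t|\le2$, whose length is at most $5$.

We repeat this procedure. Each such crossing is preceded by a length of at least $85$ on which $db/ds\le-0.9$. This gives the first inequality in \eqref{eq:trace}, so the procedure terminates. The second inequality follows from (R1), because $\int|\psi\,d\Phi|=O(M^{-1/2}(1+s))$ over $\gamma([0,s])$. The last assertion is clear away from $Z$. Near $Z$ the arc is almost straight in the coordinate $\Phi$, and the integrand is comparable to $|\Phi/M|^{-2/3}|d\Phi|/M$.
\end{proof}

\subsubsection*{The induction}
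We use positive parameters $L,\delta,\tau,\eta,M$, chosen in this order and independently of $k$. The parameters $L$ and $M$ are large, and the others are small. Let $h_w$ be given by Lemma~\ref{lem:runge}. Define
\[
E_k=\{b\le k-1\}\cup\bigcup_{\zeta\in Z_k}B(\zeta,6),\qquad
N_k(a)=\sup_{E_k}e^{k-b}a^*+\tau\sup_\D e^{k-b}a^* .
\]
Then $N_k\le e^{-1}N_{k+1}$. Starting from $a_0=0$, we construct $a_k\in H^\infty_2$ such that the convex sets
\[
\CC_k=\{a\in H^\infty_2:N_k(a-a_k)<\eta\},\qquad\CC_k'=\{a\in H^\infty_2:N_k(a-a_k)<\tfrac34\eta\}
\]
have the following properties for $k\ge1$.
\begin{enumerate}
\item[(I1)] $a_k-a_{k-1}=\sum s_\zeta h_\zeta+\sum t_{k,\zeta}u_\zeta$. The first sum is over the level points of $Z_k\setminus Z_{k-1}$, and $|s_\zeta|\le4L\eta$. The second is over $\Lambda\cap Z_k$, and $|t_{k,\zeta}|\le M^{-1/2}e^{b(\zeta)-k}$.
\item[(I2)] $\CC_k\subset\CC_{k-1}'$.
\item[(I3)] Each $\zeta\in Z_k\setminus Z_{k-1}$ is good, with a fixed sector, for all $a\in\CC_k$. If also $\zeta\in\Lambda$, then an attached zero $x_\zeta(a)$ has been selected, which is analytic on $\CC_k$ and satisfies $|\Phi(x_\zeta(a))|\le4K'$.
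\item[(I4)] $x_\zeta(a_k)=\zeta$ for all $\zeta\in\Lambda\cap Z_k$.
\end{enumerate}
By (I1) and \eqref{eq:ker}, there is $C_1=C_1(L,\delta,\tau)$ such that, for $M\ge\eta^{-2}$,
\begin{equation}\label{eq:bound}
\|a_k\|_{H^\infty_2}\le C_1\eta,\qquad a^*\le C_1\eta\ \text{ on }\{b\le k+100\}\ \text{ for }a\in\CC_k .
\end{equation}
Thus \eqref{eq:small} holds on $\CC_k$ if $\eta$ is small. Once the sequence has been constructed, a subsequence converges locally uniformly to some $a\in H^\infty_2$, and $f_a$ vanishes on $\Lambda$ by (I4). This will prove the theorem.

Suppose that $a_0,\dots,a_k$ have been found. By (I2) and (I3), all points of $Z_k$ are good on $\CC_k$; note that $Z_0=\emptyset$. We call the points of $Z_{k+1}\setminus Z_k$ \emph{new}.

\smallskip
\emph{Step 1. Incoming zeros move slowly.} Let $\zeta$ be new and level, let $a\in\CC_k'$, and let $x\in B(\zeta^\circ,1)$ be a zero of $f_a$. Let dots denote derivatives in a direction $\dot a\in H^\infty_2$. We claim that
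\begin{equation}\label{eq:speed}
v(x):=|q(x)+a(x)|^{1/2}|\dot x|\le CN_k(\dot a).
\end{equation}
Take $\gamma$ and $x'$ from Lemma~\ref{lem:trace}. We have $(f\dot f'-f'\dot f)'=-M^2\dot af^2$, and $f\dot f'-f'\dot f=f'(x)^2\dot x$ at a zero $x$. At zeros $|f'|^2=|A|^{1/2}|P|^2$, while $|f|^2\le|A|^{-1/2}|P|^2$ on $\R$. Integration along $\gamma$ gives
\[
v(x)|P(x)|^2\le v(x')|P(x')|^2+\int_\gamma|P|^2\,\frac{|\dot a|\,|dz|}{|q+a|^{1/2}} .
\]
By \eqref{eq:trace}, $\gamma\subset E_k$ and $\dot a^*(\gamma(s))\le e^{-s/2}N_k(\dot a)$. Hence
\[
v(x)\le2e^{\ell/4}v(x')+CN_k(\dot a).
\]
If $x'=0$, then $v(x')=0$. Otherwise $x'$ is attached to some $\zeta'\in Z_j\setminus Z_{j-1}$, where $j\le k$ and $j\le k-\ell/2+1$. Since $a\in\CC_j'$, (R3) on $\CC_j$ and Cauchy's estimate show that the derivative of $\Phi(x')$ has modulus at most $N_j(\dot a)/\eta$. This derivative equals
\[
M\Big(\sqrt{q(x')+a(x')}\;\dot x'+\frac12\int_{\zeta'(a)}^{x'}\frac{\dot a\,dz}{\sqrt{q+a}}\Big),
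\]
and the path of integration lies in $E_j$. As $M\eta\ge1$, we get $v(x')\le CN_j(\dot a)\le Ce^{-\ell/2}N_k(\dot a)$. This proves \eqref{eq:speed}.

\smallskip
\emph{Step 2. Steering.} For a new level point $\zeta$ and $x\in B(\zeta^\circ,1)$, put
\[
H(a,x)=\Im\int_{\zeta(a)}^x\sqrt{q+a}\,dz ,
\]
with the branch corresponding to the one fixed on $I_\zeta$. Set $s_\zeta=4iL\eta$ if $f_{a_k}$ has a zero $x\in B(\zeta^\circ,1)$ with $|H(a_k,x)|\le L\eta$. Otherwise set $s_\zeta=0$. Let $\hat a=a_k+\sum s_\zeta h_\zeta$.

For a new level point $w$, the set $F_w$ contains $E_k$ and the balls $B(\zeta,6)$ about all other new points. Lemma~\ref{lem:runge} and \eqref{eq:ker} therefore give
\[
N_k(\hat a-a_k)\le CL(\delta+\tau C_\delta)\eta,\qquad(\hat a-a_k-s_\zeta h_\zeta)^*\le CL\delta\eta\ \text{ on }B(\zeta,6).
\]
We choose $\delta$ and then $\tau$ so that both bounds are at most $\eta/100$. Since $2/e+1/100<3/4$,
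\[
\mathcal D:=\{a\in H^\infty_2:N_{k+1}(a-\hat a)<2\eta\}\subset\CC_k' .
\]

We claim that, for $a\in\mathcal D$, the solution $f_a$ has no zero $x\in B(\zeta^\circ,\frac12)$ with $|H(a,x)|\le\eta$. Suppose that it has one, and follow this zero along the segment from $a$ to $a_k$. By \eqref{eq:speed} we reach a zero $x_0$ of $f_{a_k}$ with $d(x,x_0)\le C\eta<\frac12$. The integral defining $H$ is half of an integral over a fixed loop from $x$ around $\zeta$. So Taylor's formula and \eqref{eq:bound} give
\[
H(a,x)-H(a_k,x)=\frac12\Im\int_\zeta^x\frac{a-a_k}{\sqrt q}\,dz+O(C_1^2\eta^2).
\]
The integral over $I_\zeta\subset E_{k+1}$ is $s_\zeta+O(\eta)$. The integral from $\zeta^\circ$ to $x$ is $O(\eta)$, because $B(\zeta^\circ,1)\subset E_k$. If $C_1^2\eta\le1$, we conclude that
\[
\big|H(a_k,x_0)+\tfrac12\Im s_\zeta\big|\le C_0\eta ,
\]
where $C_0$ depends only on $q$ and $\sigma$. We take $L=2C_0$. If $s_\zeta=0$, then $x_0$ contradicts the definition of $s_\zeta$. If $s_\zeta=4iL\eta$, then $H(a_k,x_0)\le-\frac32L\eta$, while $|H|\le L\eta$ at another zero of $f_{a_k}$ in $B(\zeta^\circ,1)$. This contradicts (R2) for large $M$, and the claim follows.

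Now let $a\in\mathcal D$. Take a vertical segment of $\Phi$-length $\eta M$ whose midpoint lies on the ray of $A$ corresponding to $I_\zeta$, close to $\zeta^\circ$. By the claim and (R1), it does not meet $\R$. So $|r|<1$ on it for one of the two branches of $\Phi$. By \eqref{eq:asc}, $|r|\le1/2$ at the point of the segment where $\Im\Phi=-\eta M/4\le-\sqrt M$. Thus $\zeta$ is good, with one of the two sectors adjacent to this ray. By continuity, the branch and the sector are the same throughout $\mathcal D$.

The new steep points are good on $\mathcal D$ by Lemma~\ref{lem:steep}. For each new $\zeta\in\Lambda$, we select $x_\zeta(a)$ on $\mathcal D$ by Lemma~\ref{lem:good}(ii) and (R3).

\smallskip
\emph{Step 3. Moving the zeros onto $\Lambda$.} For $\zeta\in\Lambda\cap Z_{k+1}$, define
\[
\Theta_\zeta(a)=(1-|\zeta|^2)^2\,(q+a)(x_\zeta(a)).
\]
Since $|\Phi(x_\zeta(a))|\le4K'$, we have $\varrho(x_\zeta(a),\zeta(a))\le CM^{-2/3}$, and so $|\Theta_\zeta|\le CM^{-2/3}$ wherever $x_\zeta$ is defined. The function $q+a$ is injective in a disc containing both $\zeta$ and $x_\zeta(a)$, and $q(\zeta)=0$. Hence
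\begin{equation}\label{eq:fix}
x_\zeta(a)=\zeta\quad\Longleftrightarrow\quad\Theta_\zeta(a)=(1-|\zeta|^2)^2a(\zeta).
\end{equation}

Consider $a(t)=\hat a+\sum t_\zeta u_\zeta$ on the finite-dimensional polydisc
\[
|t_\zeta|\le M^{-1/2}e^{b(\zeta)-k-1},\quad\zeta\in\Lambda\cap Z_{k+1}.
\]
By \eqref{eq:ker}, $N_{k+1}(a(t)-\hat a)\le CM^{-1/2}<\eta$, so $a(t)\in\mathcal D$. Define a continuous map $t\mapsto t'$ by
\[
t_\zeta'=\Theta_\zeta(a(t))-(1-|\zeta|^2)^2a_k(\zeta).
\]
If $\zeta$ is new, then $a_k(\zeta)=0$ by (I1), and $|t_\zeta'|\le CM^{-2/3}$. If $\zeta\in Z_j\setminus Z_{j-1}$ with $j\le k$, then $t_\zeta'=\Theta_\zeta(a(t))-\Theta_\zeta(a_k)$ by (I4) and \eqref{eq:fix}. Both arguments lie in $\CC_j'$, so Cauchy's estimate on $\CC_j$ gives
\[
|t_\zeta'|\le CM^{-2/3}\eta^{-1}N_j(a(t)-a_k)\le CM^{-2/3}e^{j-k}.
\]
For large $M$ the polydisc is therefore mapped into itself, and Brouwer's theorem provides a fixed point $t$. Put $a_{k+1}=a(t)$. Since all $h_w$ vanish on $\Lambda$,
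\[
(1-|\zeta|^2)^2a_{k+1}(\zeta)=(1-|\zeta|^2)^2a_k(\zeta)+t_\zeta=\Theta_\zeta(a_{k+1}),
\]
and (I4) follows from \eqref{eq:fix}. Property (I1) holds by construction. Properties (I2) and (I3) follow from Step~2, because $\CC_{k+1}\subset\mathcal D\subset\CC_k'$. None of the conditions on the parameters depends on $k$. This completes the induction and the proof of Theorem~\ref{thm:main}. \qed

\end{document}
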